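\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathscr L}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian systems with stable noises: a short proof]
{A short proof of $L^2$-exponential ergodicity for stochastic Hamiltonian
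systems with $\alpha$-stable L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao and Wang proved that a stochastic Hamiltonian system driven by an
$\alpha$-stable process, with friction chosen to preserve the Gibbs measure,
is $L^2$-exponentially ergodic. Their proof rests on pointwise estimates of
singular integrals that come from the adjoint of the non-symmetric velocity
operator. We give a short proof in which these integrals do not occur. We run
the Dolbeault--Mouhot--Schmeiser (DMS) argument on the adjoint semigroup, with
a corrector that is compactly supported in the velocity. The non-local operator
then acts on one fixed smooth vector field with compact support, and the result
is bounded. The dissipation is read off from the jumps of a martingale, so no
core of the generator is needed. The proof uses fewer hypotheses than the
original one, and also covers subexponential, exponential and Gaussian velocity
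distributions.

\medskip
\noindent\textbf{Keywords:} stochastic Hamiltonian system; $\alpha$-stable
process; hypocoercivity; adjoint semigroup; Poincar\'e inequality

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 35Q84, 47D07.
\end{abstract}

\section{Introduction and Main Result}

\subsection{Background}
A stochastic Hamiltonian system describes a particle that obeys Hamilton's
equations while friction and a random force act on its velocity. For the energy
$U(x)+\Phi(v)$ on $\R^d\times\R^d$ and Brownian forcing, the model is
\begin{equation}\label{eq:BM}
\begin{cases}
\dd X_t=\nabla\Phi(V_t)\,\dd t,\\
\dd V_t=-\big(\nabla U(X_t)+\nabla\Phi(V_t)\big)\,\dd t+\sqrt2\,\dd W_t.
\end{cases}
\end{equation}
Its equilibrium is the Gibbs probability measure
\begin{equation}\label{eq:mu}
\mu=\mu_1\times\mu_2,\qquad
\mu_1(\dd x)=C_U^{-1}\e^{-U(x)}\,\dd x,\qquad
\mu_2(\dd v)=C_\Phi^{-1}\e^{-\Phi(v)}\,\dd v.
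\end{equation}
A Markov process with semigroup $(P_t)_{t\ge0}$ and invariant probability
measure $\mu$ is \emph{$L^2$-exponentially ergodic} if, for some $c,\lambda>0$,
\begin{equation}\label{eq:erg}
\Var_\mu(P_tf)\le c\,\e^{-\lambda t}\Var_\mu(f),\qquad f\in L^2(\mu),\ t\ge0.
\end{equation}

The Dirichlet form of \eqref{eq:BM} vanishes on functions of $x$, so
\eqref{eq:erg} cannot come from a Poincar\'e inequality for that form. This is
the situation addressed by hypocoercivity \cite{Villani}. Following H\'erau
\cite{Herau}, Dolbeault, Mouhot and Schmeiser \cite{DMS} added a small bounded
corrector to the squared $L^2$-norm and showed that the resulting functional
decays exponentially. Their method was carried over to backward Kolmogorov
equations in \cite{GS,GW}; see \cite{CGP,FLL} for recent developments.
Non-symmetric scattering operators were treated in \cite{BDMMS}. For fractional
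kinetic equations without a confining potential we refer to
\cite{AHHT,BDL,HPT}.

\subsection{Setting}
Let $\alpha\in(0,2)$ and $d>2-\alpha$. Let $(L_t)_{t\ge0}$ be the rotationally
symmetric $\alpha$-stable process with generator $-(-\Delta)^{\alpha/2}$ and
L\'evy measure $\nu(\dd z)=c_{d,\alpha}|z|^{-d-\alpha}\,\dd z$. Bao and Wang
\cite{BW} studied the system
\begin{equation}\label{eq:SDE}
\begin{cases}
\dd X_t=\nabla\Phi(V_t)\,\dd t,\\
\dd V_t=\big(-\nabla U(X_t)+b_\Phi(V_t)\big)\,\dd t+\dd L_t,
\end{cases}
\end{equation}
whose friction is designed to preserve $\mu$ (see also \cite{HMW}):
\begin{equation}\label{eq:b}
b_\Phi=\e^{\Phi}\,\nabla(-\Delta)^{\alpha/2-1}\e^{-\Phi}
=\e^{\Phi}\,\nabla(k*\e^{-\Phi}).
\end{equation}
Here $k(v)=C_{d,2-\alpha}|v|^{2-\alpha-d}$ is the Riesz kernel of order
$2-\alpha$. On smooth functions the generator of \eqref{eq:SDE} is
$\LL=\LL_0+\LL_1$, where
\[
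\LL_0=\nabla\Phi(v)\cdot\nabla_x-\nabla U(x)\cdot\nabla_v,\qquad
\LL_1=b_\Phi(v)\cdot\nabla_v-(-\Delta_v)^{\alpha/2}.
\]

The operator $\LL_1$ is not symmetric in $L^2(\mu_2)$. In \cite{BW} the DMS
corrector is applied to $P_tf$, and one has to show that
$\LL_1^*\nabla\Phi\in L^2(\mu_2)$. This function is $\e^{\Phi}$ times a sum of
two singular integrals. Estimating it \cite[Lemmas 3.7 and 3.8]{BW} is the
hardest part of that proof, and it is the reason why $\mu_2$ must have heavy
tails there.

Two changes remove this step. First, $P_t$ and $P_t^*$ have the same norm on
functions of mean zero, so we may study $P_t^*$ instead. This replaces
$\LL_1^*$ by $\LL_1$. Second, the argument uses only one moment identity of the
field $\nabla\Phi$ in the corrector, so we may replace it by a field
$\chi\in C_c^\infty(\R^d;\R^d)$. What remains to be shown is that
$\LL_1\chi\in L^2(\mu_2)$, and this function is bounded.

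\subsection{Main result}
We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and make the
following assumptions.
\begin{enumerate}
\item[$({\bf B}_U)$] \emph{$U\in C^\infty(\R^d;\R_+)$, there is $c_0>0$ such
that $|\nabla^2U|\le c_0(1+|\nabla U|)$, and}
\[
\liminf_{|x|\to\infty}\frac{x\cdot\nabla U(x)}{|x|}>0.
\]
\item[$({\bf B}_\Phi)$] \emph{$\Phi\in C^2(\R^d;\R_+)$ is radial and
non-decreasing in $|v|$, $\nabla^2\Phi$ is bounded,
$|\nabla\Phi|^2\e^{-\Phi}$ is integrable, and}
\[
\liminf_{|v|\to\infty}\frac{\e^{\Phi(v)}}{|v|^{d+\alpha}}>0.
\]
\end{enumerate}
The two lower limits imply that $U$ and $\Phi$ tend to infinity and that
$\e^{-U}$ and $\e^{-\Phi}$ are integrable.

\begin{remark}\label{rem:ass}
These assumptions follow from the hypotheses $({\bf A}_U)$ and
$({\bf A}_\Phi)$ of \cite[Theorem 1.2]{BW}. Each condition in $({\bf B}_U)$ is
part of $({\bf A}_U)$. Under $({\bf A}_\Phi)$, the function $\Phi\ge0$ is
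$C^3$, radial and non-decreasing, it satisfies the same lower limit, and both
$|\nabla\Phi|$ and $|v|\,|\nabla^2\Phi(v)|$ are bounded. This gives
$({\bf B}_\Phi)$. We do not use the other parts of $({\bf A}_\Phi)$: the bounds
on $\nabla^3\Phi$ and on $\Phi(v)-\Phi(v/2)$, the comparison of derivatives on
unit balls, and the condition
$\int\e^{\Phi(v)}(1+|v|)^{-2(d+\alpha)}\,\dd v<\infty$.
\end{remark}

The following statement therefore contains the main theorem of \cite{BW}.

\begin{theorem}\label{thm:main}
Let $d>2-\alpha$, and assume $({\bf B}_U)$ and $({\bf B}_\Phi)$. Then
\eqref{eq:SDE} has a unique global solution, $\mu$ is invariant for its
semigroup $(P_t)_{t\ge0}$, and there is $\lambda>0$ such that
\[
\Var_\mu(P_tf)\le3\,\e^{-\lambda t}\Var_\mu(f),\qquad f\in L^2(\mu),\ t\ge0.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $d>2-\alpha$ and assume $({\bf B}_U)$. Then the solution of \eqref{eq:SDE}
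is $L^2$-exponentially ergodic if $\Phi(v)=\frac12(d+\beta)\log(1+|v|^2)$ with
$\beta\ge\alpha$, if $\Phi(v)=(1+|v|^2)^{\gamma/2}$ with $0<\gamma\le2$, or if
$\Phi(v)=|v|^2/2$.
\end{corollary}

Among these examples, \cite[Corollary 1.3]{BW} covers the first with
$\alpha\le\beta<2\alpha$.

\begin{remark}
Most ingredients of the proof are known. The Lyapunov functional is of the type
introduced in \cite{Herau,DMS}, and correctors built from the Poisson equation
appear, for example, in \cite{BCMT}. Compactly supported test functions of the
velocity with prescribed moments are used in the space-time approach to
hypocoercivity \cite{AAMN,DHHM,Dietert}. The closest of these works is
\cite{Dietert}, which treats Fokker--Planck and BGK operators that are not
symmetric for the stationary state. A corrector with a modified velocity weight
is also used in \cite{BDL}. The proof of the non-local Poincar\'e inequality
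\eqref{eq:fracP} follows J.~Wang \cite{Wang}, and Lemma \ref{lem:ell} is the
usual elliptic estimate of the DMS method \cite{DMS,Villani}. We reprove both.
What we add is the observation that a compactly supported corrector, applied to
the adjoint semigroup, makes the non-local term harmless, together with a way
of carrying this out that needs no description of the adjoint generator.
\end{remark}

Section \ref{sec:abs} contains an abstract decay criterion with two hypotheses,
and Section \ref{sec:proof} verifies them for \eqref{eq:SDE}. No result of
\cite{BW} is used. Besides textbook analysis and stochastic calculus, we quote
only the Poincar\'e inequality for $\mu_1$ and two standard theorems on
martingale problems, which serve to prove that $\mu$ is invariant.

\section{A DMS criterion through the adjoint semigroup}\label{sec:abs}

Let $(P_t)_{t\ge0}$ be a strongly continuous contraction semigroup with
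generator $(A,\D(A))$ on a real Hilbert space
$(H,\ip{\cdot}{\cdot},\|\cdot\|)$. Then $(P_t^*)_{t\ge0}$ is a strongly
continuous contraction semigroup with generator $A^*$
\cite[Chapter 1, Corollary 10.6]{Pazy}. Let $\pi$ be the orthogonal projection
onto a closed subspace $H_0$, and write $f^\perp=f-\pi f$. We assume:
\begin{enumerate}
\item[$({\bf H}_1)$] \emph{There is $\kappa>0$ such that, for all $f\in H$ and
$t\ge0$,}
\[
\|f\|^2-\|P_tf\|^2\ge\kappa\int_0^t\|(P_sf)^\perp\|^2\,\dd s.
\]
\item[$({\bf H}_2)$] \emph{There are a linear map $B:H_0\to\D(A)$ and $K>0$
such that}
\begin{align}
\pi ABh=-h,\qquad \|Bh\|+\|ABh\|&\le K\|h\|, && h\in H_0,\label{eq:B1}\\
\|B\pi A^*g\|&\le K\|g^\perp\|, && g\in\D(A^*).\label{eq:B2}
\end{align}
\end{enumerate}

\begin{theorem}\label{thm:abs}
Assume $({\bf H}_1)$ and $({\bf H}_2)$, and let
$\eps=\min\{1/(2K),\,2\kappa/(2K+1)^2\}$. Then
\[
\|P_tf\|^2\le3\,\e^{-\eps t/3}\|f\|^2,\qquad f\in H,\ t\ge0.
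\]
\end{theorem}

\begin{proof}
Let $g\in\D(A^*)$. By $({\bf H}_1)$,
\[
2\ip{g-P_t^*g}{g}=\|g\|^2-\|P_tg\|^2+\|g-P_tg\|^2
\ge\kappa\int_0^t\|(P_sg)^\perp\|^2\,\dd s.
\]
Dividing by $t$ and letting $t\downarrow0$ gives
\begin{equation}\label{eq:diss}
2\ip{A^*g}{g}\le-\kappa\|g^\perp\|^2.
\end{equation}
By \eqref{eq:B1},
$\ip{A^*g}{B\pi g}=\ip{g}{AB\pi g}=-\|\pi g\|^2+\ip{g^\perp}{AB\pi g}$.
Using $\|\pi g\|^2=\|g\|^2-\|g^\perp\|^2$, the bound in \eqref{eq:B1}, and
\eqref{eq:B2}, we get
\begin{equation}\label{eq:cross}
\begin{split}
\ip{A^*g}{B\pi g}+\ip{g}{B\pi A^*g}
&\le-\|g\|^2+(2K+1)\|g\|\,\|g^\perp\|\\
&\le-\tfrac12\|g\|^2+\tfrac12(2K+1)^2\|g^\perp\|^2.
\end{split}
\end{equation}

Now put $g_t=P_t^*g\in\D(A^*)$ and $I(t)=\|g_t\|^2+\eps\ip{g_t}{B\pi g_t}$.
Since $\eps K\le1/2$, we have $\frac12\|g_t\|^2\le I(t)\le\frac32\|g_t\|^2$.
Apply \eqref{eq:diss} and \eqref{eq:cross} to $g_t$. By the choice of $\eps$,
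\[
I'(t)\le-\frac\eps2\|g_t\|^2\le-\frac\eps3I(t).
\]
Hence $\|P_t^*g\|^2\le3\e^{-\eps t/3}\|g\|^2$. Since $\D(A^*)$ is dense and
$\|P_t\|=\|P_t^*\|$, the theorem follows.
\end{proof}

\begin{remark}
Hypothesis $({\bf H}_1)$ is an integrated form of the microscopic coercivity of
\cite{DMS}, and $({\bf H}_2)$ replaces the other hypotheses of that paper. The
backward versions of the method \cite{GS,GW,BW} compute on a core of $A$.
Showing that smooth functions form a core is a separate problem, which can be
delicate; see the discussion in \cite{CGP}. Here $A$ is evaluated only on test
functions, and $A^*$ enters only through duality.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume $({\bf B}_U)$ and $({\bf B}_\Phi)$ throughout, and write
$Z_t=(X_t,V_t)$. The letter $C$ denotes constants that depend only on
$d,\alpha,U$ and $\Phi$. We begin with the basic properties of the process.

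\begin{lemma}\label{lem:inv}
The drift $b_\Phi$ is $C^1$, and \eqref{eq:SDE} has a unique global solution.
For $f\in C_b(\R^{2d})$, the map $(t,x,v)\mapsto P_tf(x,v)$ is continuous.
Moreover,
\begin{equation}\label{eq:inf}
\mu_2(\LL_1\psi)=0,\qquad\psi\in C_c^\infty(\R^d),
\end{equation}
and $\mu$ is invariant for $(P_t)_{t\ge0}$.
\end{lemma}

\begin{proof}
(1) \emph{The drift.} Let $\rho=\e^{-\Phi}\in C^2\cap L^1$. The kernel $k$ is
the sum of an integrable function with compact support and a smooth function
that is bounded together with all its derivatives. So $k*\rho\in C^2$ and
$b_\Phi\in C^1$. Both $k$ and $\rho$ are superpositions of indicators of
centred balls, and the convolution of two such indicators is radial and
non-increasing. The same then holds for $k*\rho$, and hence
$b_\Phi\cdot\nabla\Phi\le0$.

(2) \emph{The process.} For each path of $L$, the function $Z_t-(0,L_t)$ solves
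an ordinary differential equation that is locally Lipschitz in the space
variable. So there is a unique maximal solution, and it depends continuously on
the starting point, locally uniformly in time. To rule out explosion we may, by
interlacing, discard the jumps larger than $1$, which are finitely many on
bounded time intervals. The generator then maps $G=U+\Phi$ to
\[
b_\Phi\cdot\nabla\Phi+\int_{|z|\le1}
\big(\Phi(v+z)-\Phi(v)-z\cdot\nabla\Phi(v)\big)\,\nu(\dd z)\le C,
\]
because $\LL_0G=0$ and $\nabla^2\Phi$ is bounded. If $\tau_n$ is the exit time
from the compact set $\{G\le n\}$, It\^o's formula gives
$n\,\mathbb P(\tau_n\le t)\le G(Z_0)+Ct$. Thus the solution is global. Since
$Z$ is almost surely continuous at each fixed time, the continuity of $P_tf$
follows by dominated convergence.

(3) \emph{Invariance.} For $\psi\in C_c^\infty(\R^d)$ we have
$k*(-\Delta\psi)=(-\Delta)^{\alpha/2}\psi$. Integration by parts and Fubini's
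theorem give
\[
\int\rho\,b_\Phi\cdot\nabla\psi\,\dd v
=\int(k*\rho)(-\Delta\psi)\,\dd v
=\int\rho\,(-\Delta)^{\alpha/2}\psi\,\dd v,
\]
which is \eqref{eq:inf}. The vector field $\LL_0$ is divergence free and
$\LL_0G=0$. Hence $\mu(\LL\varphi)=0$ for $\varphi\in C_c^\infty(\R^{2d})$ and,
by mollification, for $\varphi\in C_c^2(\R^{2d})$.

Echeverr\'ia's theorem \cite[Chapter 4, Theorem 9.17]{EK} states that if an
operator on $C_0(\R^{2d})$ satisfies the positive maximum principle, its domain
is a dense algebra, and a probability measure $\mu$ annihilates its range, then
its martingale problem has a stationary solution with marginal $\mu$. This
applies to $(\LL,C_c^2)$. By \cite[Theorem 2.3]{Kurtz}, for a jump equation
with locally bounded coefficients whose generator maps $C_c^2$ to bounded
functions, every solution of the martingale problem is a weak solution of the
equation. By (2), the stationary solution therefore has the law of $Z$ started
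from $\mu$.
\end{proof}

By Lemma \ref{lem:inv}, $(P_t)_{t\ge0}$ is a strongly continuous contraction
semigroup on $L^2(\mu)$ that preserves means. We apply Theorem \ref{thm:abs}
with
\[
H=L_0^2(\mu)=\{f\in L^2(\mu):\mu(f)=0\},\qquad
(\pi f)(x)=\int f(x,v)\,\mu_2(\dd v),\qquad H_0=L_0^2(\mu_1).
\]
From now on $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(\mu)$, also for
vector and matrix valued functions, and $A$ is the generator of $(P_t)_{t\ge0}$
on $H$. If $\varphi\in C_b^2(\R^{2d})$ and $\LL\varphi\in L^2(\mu)$, It\^o's
formula gives $P_t\varphi-\varphi=\int_0^tP_s\LL\varphi\,\dd s$ in $L^2(\mu)$.
For such $\varphi$ we thus have
\begin{equation}\label{eq:dom}
\varphi-\mu(\varphi)\in\D(A),\qquad A(\varphi-\mu(\varphi))=\LL\varphi.
\end{equation}

\begin{proposition}\label{prop:H1}
Hypothesis $({\bf H}_1)$ holds.
\end{proposition}

\begin{proof}
If $|w|\ge|v|$, then $|w-v|\le2|w|$, and so
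$\e^{-\Phi(w)}\le C|w|^{-d-\alpha}\le C|w-v|^{-d-\alpha}$. Hence there is
$\kappa>0$ such that, for every bounded measurable $\psi$ on $\R^d$,
\begin{equation}\label{eq:fracP}
\begin{split}
\Var_{\mu_2}(\psi)
&=\iint_{|w|\ge|v|}(\psi(w)-\psi(v))^2\,\mu_2(\dd w)\,\mu_2(\dd v)\\
&\le\frac1\kappa\iint(\psi(v+z)-\psi(v))^2\,\nu(\dd z)\,\mu_2(\dd v).
\end{split}
\end{equation}

Let $f\in C_b(\R^{2d})\cap H$, write $f_s=P_sf$, and let $Z_0$ have law $\mu$.
Then $M_s=f_{t-s}(Z_s)$, $0\le s\le t$, is a bounded martingale. By the
continuity in Lemma \ref{lem:inv}, it is c\`adl\`ag with jumps
\[
\Delta M_s=f_{t-s}(X_s,V_{s-}+\Delta L_s)-f_{t-s}(X_s,V_{s-}).
\]
The quadratic variation of $M$ is at least the sum of its squared jumps. Using
the compensation formula, the invariance of $\mu$, and then \eqref{eq:fracP}
for each fixed $x$, we obtain
\begin{align*}
\|f\|^2-\|f_t\|^2&=\E M_t^2-\E M_0^2\ge\E\sum_{0<s\le t}(\Delta M_s)^2\\
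&=\int_0^t\!\!\iint\big(f_{s}(x,v+z)-f_{s}(x,v)\big)^2\,
\nu(\dd z)\,\mu(\dd x,\dd v)\,\dd s
\ge\kappa\int_0^t\|f_s^\perp\|^2\,\dd s.
\end{align*}
The first and last expressions are continuous in $f\in H$, so the inequality
between them extends to all of $H$.
\end{proof}

To construct $B$ we use the overdamped operator
$\LL_{OD}=\Delta-\nabla U\cdot\nabla$, which satisfies
$-\mu_1(w\LL_{OD}u)=\mu_1(\nabla w\cdot\nabla u)$ for $u\in C_c^\infty(\R^d)$
and smooth $w$. By \cite[Corollary 1.6]{BBCG}, the lower limit in $({\bf B}_U)$
implies the Poincar\'e inequality
\begin{equation}\label{eq:P}
\Var_{\mu_1}(u)\le C\mu_1(|\nabla u|^2),\qquad u\in C_c^\infty(\R^d).
\end{equation}

\begin{lemma}\label{lem:ell}
The space $\LL_{OD}C_c^\infty(\R^d)$ is dense in $H_0$, and
\begin{equation}\label{eq:ell}
\|\nabla u\|+\|\nabla^2u\|+\big\||\nabla U|\,|\nabla u|\big\|
\le C\|\LL_{OD}u\|,\qquad u\in C_c^\infty(\R^d).
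\end{equation}
\end{lemma}

\begin{proof}
Denote the three norms on the left of \eqref{eq:ell} by $p,q,r$, and put
$m=\|\LL_{OD}u\|$. By \eqref{eq:P},
$p^2=-\ip{u-\mu_1(u)}{\LL_{OD}u}\le Cpm$, so $p\le Cm$. Integrating by parts,
and using $\nabla\LL_{OD}u=\LL_{OD}\nabla u-\nabla^2U\,\nabla u$ and the bound
on $\nabla^2U$, we find
\begin{align*}
q^2&=m^2-\mu_1(\nabla u\cdot\nabla^2U\,\nabla u)\le m^2+c_0(p^2+pr),\\
r^2&=\mu_1\big(\dv(|\nabla u|^2\nabla U)\big)\le C(p^2+pr)+2qr.
\end{align*}
Since $2qr\le r^2/2+2q^2$, these give $r^2\le C(m^2+mr)$. Hence $r\le Cm$, and
then $q\le Cm$.

Suppose that $h\in H_0$ is orthogonal to $\LL_{OD}C_c^\infty(\R^d)$. By
elliptic regularity, $h$ is smooth and $\LL_{OD}h=0$. Let
$\eta_n=\eta(\cdot/n)$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ near the
origin. From $\mu_1(\nabla h\cdot\nabla(\eta_n^2h))=0$ we get
$\|\eta_n\nabla h\|\le2\|h\nabla\eta_n\|\to0$. So $h$ is constant, and
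therefore zero.
\end{proof}

\begin{proposition}\label{prop:H2}
Hypothesis $({\bf H}_2)$ holds.
\end{proposition}

\begin{proof}
The radial function $v\cdot\nabla\Phi(v)$ is not identically zero, so there is
a radial $\zeta\in C_c^\infty(\R^d)$ with
$\mu_2(\zeta\,v\cdot\nabla\Phi)=d$. Put $\chi(v)=\zeta(v)v$. By rotational
symmetry, integration by parts and \eqref{eq:inf},
\begin{equation}\label{eq:chi}
\mu_2(\chi_j)=0,\qquad
\mu_2(\partial_i\chi_j)=\mu_2(\chi_j\,\partial_i\Phi)=\delta_{ij},\qquad
\mu_2(\LL_1\chi_j)=0.
\end{equation}

(1) \emph{Verification of \eqref{eq:B1}.} For $u\in C_c^\infty(\R^d)$ let
$\varphi_u(x,v)=\chi(v)\cdot\nabla u(x)$. Then
\begin{equation}\label{eq:key}
\LL\varphi_u=\sum_{i,j}(\chi_j\,\partial_i\Phi)\,\partial_{ij}u
-\sum_{i,j}(\partial_i\chi_j)\,\partial_iU\,\partial_ju
+\sum_j(\LL_1\chi_j)\,\partial_ju.
\end{equation}
The coefficients in brackets depend only on $v$ and are bounded. For the last
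one, $b_\Phi\cdot\nabla\chi_j$ is continuous with compact support, and
$(-\Delta)^{\alpha/2}\chi_j$ is bounded because $\chi_j\in C_b^2$. By
\eqref{eq:dom}, \eqref{eq:chi} and \eqref{eq:ell}, it follows that
$\varphi_u\in\D(A)$ and
\[
\pi A\varphi_u=\LL_{OD}u,\qquad
\|\varphi_u\|+\|A\varphi_u\|\le C\|\LL_{OD}u\|.
\]
Thus $B(-\LL_{OD}u):=\varphi_u$ is a well-defined linear map on a dense
subspace of $H_0$, and it is bounded for the graph norm of $A$. Since $A$ is
closed, it extends to a map $B:H_0\to\D(A)$ satisfying \eqref{eq:B1}.

(2) \emph{Verification of \eqref{eq:B2}.} Let $g\in\D(A^*)$ and $h=\pi A^*g$.
Choose $u_n\in C_c^\infty(\R^d)$ with $-\LL_{OD}u_n\to h$. By \eqref{eq:ell},
$\nabla u_n$ converges in $L^2(\mu_1)$ to a vector field $\xi$, and
$Bh=\chi\cdot\xi$. For $u\in C_c^\infty(\R^d)$, viewed as a function of $x$, we
have $\LL u=\nabla\Phi\cdot\nabla u\in L^2(\mu)$, and $\pi\LL u=0$ because
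$\nabla\Phi$ is odd. So \eqref{eq:dom} gives
\[
\ip{\xi}{\nabla u}=\ip{h}{u}=\ip{A^*g}{u-\mu_1(u)}
=\ip{g^\perp}{\nabla\Phi\cdot\nabla u}
\le\|\nabla\Phi\|\,\|g^\perp\|\,\|\nabla u\|.
\]
Taking $u=u_n$ and letting $n\to\infty$ yields $\|\xi\|\le C\|g^\perp\|$. Hence
$\|Bh\|\le C\|g^\perp\|$.
\end{proof}

\begin{remark}
The only estimate of $\LL_1$ in this proof is the boundedness of $\LL_1\chi$ in
\eqref{eq:key}. Working with $P_t$ would have produced $\LL_1^*\chi$ instead.
Outside the support of $\chi$, that function equals
$-\e^{\Phi}(-\Delta)^{\alpha/2}(\e^{-\Phi}\chi)$, and the factor $\e^{\Phi}$
again restricts the growth of $\Phi$. This is why the compactly supported
corrector is combined with the adjoint semigroup.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and invariance are contained in Lemma \ref{lem:inv}. By
Propositions \ref{prop:H1} and \ref{prop:H2}, Theorem \ref{thm:abs} applies to
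$f-\mu(f)$ for every $f\in L^2(\mu)$. This is the assertion, with
$\lambda=\eps/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each $\Phi$ in the list is smooth, non-negative, radial and increasing in
$|v|$, with bounded Hessian, and satisfies $\e^{\Phi(v)}\ge c|v|^{d+\alpha}$
for some $c>0$. In the first case $\nabla\Phi$ is bounded. In the other two it
grows at most linearly, while $\e^{-\Phi}$ decays faster than any power. So
$|\nabla\Phi|^2\e^{-\Phi}$ is integrable, and $({\bf B}_\Phi)$ holds.
\end{proof}

\end{document}
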